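# Exact results for Higgs transitions of spin ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturbations of spin ice can drive Higgs transitions, at which monopoles become confined. Two such transitions are treated here rigorously, by combining the Lee–Yang theorem with a Lieb–Schultz–Mattis argument. For the exchange modulation of strength $D$ that favors a spin spiral, monopoles cannot be linearly confined above $T_*=4D/[3\ln\frac{1+\sqrt5}{2}]$ and cannot be deconfined below it. A direct Higgs transition can therefore occur only at $T_*$, where an exact SU(2) symmetry relates the monopoles to the spiral order parameter. For any periodic magnetic field, including fields that polarize the system, the summed monopole correlations diverge at the boundary of the confined phase. This excludes an ordinary first-order transition.

## I. Introduction

When the ice rule is obeyed, spin ice is believed to be in a Coulomb phase, where magnetic monopoles can be separated at finite cost in free energy [1]. Perturbations that favor certain ice states can confine the monopoles. Powell [2] described the resulting transitions as Higgs transitions of an emergent gauge theory and derived long-wavelength actions for them.

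Two of his examples act within single tetrahedra. A staggered modulation of the exchange was argued to cause spontaneous ordering into a spin spiral, and a helical magnetic field to cause a continuous transition in the inverted-XY class. Being based on symmetry, that analysis does not locate the transitions and cannot rule out a first-order transition. It also omits polarized states.

In the present work, both examples are treated on the lattice without approximation. For the exchange modulation, the only possible temperature of a direct Higgs transition is found in closed form. For periodic fields of any pattern and polarization, the confined phase is shown to end only through a divergence of monopole correlations. It is also proved that unperturbed spin ice has infinite monopole susceptibility, and so does not confine monopoles linearly.

Previous studies have supported the helical-field prediction by simulations [3], and treated magnetization plateaux by mean-field theory [4]. Transition temperatures are known exactly for the Kasteleyn [5] and KDP-type [6] transitions, but these rely on a completely frozen ordered phase, which the spiral is not. The two-dimensional analogue of the spiral transition, the F model, is solved by integrability [7]. Deconfinement of monomers on the cubic lattice has been proved using reflection positivity [8], which is not known for spin ice. I know of no earlier rigorous treatment of the transitions considered here.

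The method draws on the Lee–Yang property of ice-type and monomer–dimer models [9,10], and on the known implication from a zero-free region to decay of correlations [11]. The converse implication is known for Ising ferromagnets with pair interactions [12], through correlation inequalities that are unavailable here. Zeros in a defect fugacity have also been related to correlations and topology in projected wavefunctions [13]. The new steps are a converse that uses only the Lee–Yang property, and the transfer of a Lieb–Schultz–Mattis obstruction [14] from a twisted system to the physical one.

### A. Outline

The model is defined in Section I B and rewritten in Section II as an Ising model with the Lee–Yang property. Section III relates the zeros of its partition function to its correlations, and Section IV shows that symmetry forces the zeros to approach the physical point. The consequences for the transitions are derived in Section V. Section VI summarizes them and states what remains unproved.

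### B. Spin ice

The spins occupy the links of a diamond lattice, whose sites $i$ are the tetrahedra of pyrochlore. Sublattice 0 consists of the points $\mathbf r=\sum_j r_j\mathbf e_j$, with $\mathbf e_1=(0,2,2)$ and cyclic permutations. The link $(\mathbf r,\mu)$ joins $\mathbf r$ to the site $\mathbf r+\boldsymbol\delta_\mu$ of sublattice 1, where $\boldsymbol\delta_0=(1,1,1)$ and $\boldsymbol\delta_j=\boldsymbol\delta_0-\mathbf e_j$.

Each $r_j$ is taken modulo $L$, giving a torus with $N=4L^3$ links. A closed path that winds around it has at least $2L$ links. Physical systems have even $L$. The distance $d(a,b)$ between links is the number of nearest-neighbor steps on pyrochlore.

The variable $s_a=\pm1$ gives the direction of the spin relative to $\boldsymbol\delta_\mu$, and the ice rule is $\sum_{a\in i}s_a=0$. Throughout, $(j,k,l)$ is a permutation of $(1,2,3)$, and $\pi_j=\{0j|kl\}$ is a division of the four links of a tetrahedron into pairs. The two ice states that are constant on each pair of $\pi_j$ have moment along cubic axis $j$, and are given weight $w_j>0$. With local fields $h_a$, the partition function is

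$$Z=\sum_{s\ \mathrm{ice}}\ \prod_i w^{(i)}(s)\prod_a e^{h_as_a/T}.\tag{1}$$

The most general nearest-neighbor model with the symmetry of the exchange perturbation in Ref. [2] has $h=0$ and weights

$$(w_1,w_2,w_3)\ \text{ on sublattice 0},\qquad (w_1,w_3,w_2)\ \text{ on sublattice 1}.\tag{2}$$

If $w_2$ is largest, the ground states are the spirals $\pm s^0$, where $s^0_{(\mathbf r,\mu)}=(-1)^{r_2+r_3+\mu}$. If $w_3$ is largest they are the mirror-image spirals, and if $w_1$ is largest they are ferromagnetic. In each case $s^0$ will denote a ground state.

The perturbation itself (called $\bar d_{1-}$ in Ref. [2]) adds $+D\,\mathbf S\cdot\mathbf S'$ for the pairs of $\pi_2$ and $-D\,\mathbf S\cdot\mathbf S'$ for those of $\pi_3$, with opposite signs on sublattice 1. Since $\mathbf S\cdot\mathbf S'=-ss'/3$,

$$(w_1,w_2,w_3)=(1,\ e^{4D/3T},\ e^{-4D/3T}),\qquad D>0.\tag{3}$$

To introduce test monopoles, split each link into two halves, each with its own value of $s$ and half the Zeeman energy. A link whose halves disagree is a *defect*, a unit source or sink of flux. Reversing one half turns it into an ordinary spin next to a tetrahedron with a monopole, so the two kinds of test charge are equivalent up to bounded local factors. Let $G_A$ be the partition function with defects of either sign on the set of links $A$, divided by $Z$. Write $G_{ab}$ for two defects, with $G_{aa}=1$.

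Monopoles will be called *confined* if, for some $B$ and $\xi$ independent of $L$,

$$G_{ab}\le B\,e^{-d(a,b)/\xi}.\tag{4}$$

They will be called *deconfined* if two positive and two negative defects have weight at least $cZ$ wherever they are placed, provided their separations exceed some $r_0$. Here $c>0$ and $r_0$ are independent of $L$ for large $L$. These are the characteristic properties of the Higgs and Coulomb phases [3]. The use of four test charges, instead of the usual two, makes no difference when their interaction is Coulombic.

## II. Ising representations

The correlations of interest will be written as moments $C_A=\langle\prod_{a\in A}t_a\rangle$ of variables $t_a=\pm1$ with weight $\prod_iW_i(t)$. Each $W_i$ is real, though not necessarily positive, and depends on the four links at $i$.

### A. Monopole representation

Suppose that every tetrahedron obeys the triangle inequalities

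$$p_j\equiv\tfrac12(w_k+w_l-w_j)\ge0,\qquad j=1,2,3,\tag{5}$$

so that $w_j=p_k+p_l$. For arbitrary fields, define

$$W_i(t)=\sum_{s\ \mathrm{ice}}w^{(i)}(s)\prod_{a\in i}e^{h_as_a/2T}\,t_a^{(1-s_a)/2},\tag{6}$$

where the sum is over the six states of tetrahedron $i$. Summing over $t_a$ forces the two tetrahedra sharing $a$ to agree on $s_a$, while an extra factor of $t_a$ forces them to disagree. Hence $C_A=G_A$.

Up to a positive constant, $W_i$ is the polynomial

$$Q(y)=\sum_jp_j(y_0+y_j)(y_k+y_l)$$

evaluated at $y_a=e^{-h_a/T}t_a$. This is the familiar decomposition of an ice vertex into pairings [15].

### B. Spin representation

Suppose instead that Eq. (2) holds and the largest weight of a tetrahedron obeys $q\equiv w_j-w_k-w_l\ge0$. In terms of $t_a=s_as_a^0$, its weight is

$$W_i(t)=q\,\Delta_4+w_k\,\Delta_{\pi_l}+w_l\,\Delta_{\pi_k}.\tag{7}$$

Here $\Delta_4$ is the indicator that all four $t_a$ are equal, and $\Delta_\pi$ that they are equal within each pair of $\pi$. The moments $C_A$ are now correlations of the order parameter.

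Choose one term of Eq. (7) at each site, and call the site *fused* for the first term and *paired* otherwise. A configuration $\omega$ of these choices joins the links into clusters, and the sum over $t$ gives a factor of 2 per cluster. In the resulting probability measure, $C_A$ is the probability that every cluster contains an even number of links of $A$.

### C. Lee–Yang property

In both representations, $W_i(-t)=W_i(t)$ and $C_A\ge0$. When $h=0$, the weight $W_i$ also vanishes unless $\prod_{a\in i}t_a=1$; this will be called the *parity constraint*. With weights as in Eq. (2), $W_i$ depends only on the sublattice, so the Ising model is defined for odd $L$ as well.

The polynomial

$$P(x)=\sum_t\prod_iW_i(t)\prod_ax_a^{(1-t_a)/2}\tag{8}$$

has no zeros with all $|x_a|<1$. Results of this type go back to Ref. [9], and the proof here is short.

Consider first the corresponding polynomial $P_i$ for one tetrahedron. For Eq. (6), it is proportional to $Q(y)\prod_a(1+x_a)$, with $y_a=e^{-h_a/T}(1-x_a)/(1+x_a)$ in the right half-plane. It is nonzero because

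$$\frac{Q(y)}{y_0+y_1+y_2+y_3}=\sum_jp_j\left[\frac1{y_0+y_j}+\frac1{y_k+y_l}\right]^{-1}$$

has positive real part.

For Eq. (7), $P_i$ is a nonnegative combination of $1+\alpha\beta$ and of terms $(1+\alpha)(1+\beta)$. Here $\alpha$ and $\beta$ are products of the $x_a$ over two complementary pairs, so $\alpha\beta=x_0x_1x_2x_3$ in every term. Each term has positive real part after division by $1-\alpha\beta$, since

$$\frac{1-\alpha\beta}{(1+\alpha)(1+\beta)}=\frac12\left[\frac{1-\alpha}{1+\alpha}+\frac{1-\beta}{1+\beta}\right].$$

Finally, $P$ is obtained from $\prod_iP_i$ by Asano contractions, $c_0+c_1x+c_2x'+c_3xx'\to c_0+c_3x$. These preserve the property, because setting $x'=x$ shows that $|c_3|\le|c_0|$ and $c_0\neq0$.

Since $P(1,\dots,1)>0$, Hurwitz's theorem shows that $P$ remains zero-free when some of its variables are set equal to 1.

## III. Distribution of zeros

### A. Local measures

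Fix a set of links $\Lambda$ containing $a$. Put $x_b=x=e^{-2\eta}$ on $\Lambda$ and $x_b=1$ elsewhere, so that $\eta$ is a field acting on $t$ in $\Lambda$. The local magnetization is $m_a=1-2x_a\,\partial\ln P/\partial x_a$.

Write $P=P_++x_aP_-$. The absence of zeros gives $|P_-|\le|P_+|$, so $m_a=(1-\zeta)/(1+\zeta)$ with $|\zeta|\le|x_a|$. For $|x|<1$, therefore, $\operatorname{Re}m_a>0$ and $|m_a|\le(1+|x|)/(1-|x|)$.

The function $m_a$ is rational with real coefficients and obeys $m_a(1/x)=-m_a(x)$, so it is imaginary on the unit circle. The Herglotz representation then gives

$$m_a(x)=\int\frac{e^{i\theta}+x}{e^{i\theta}-x}\,d\nu_a(\theta)=1+2\sum_{k\ge1}x^k\int e^{-ik\theta}d\nu_a(\theta).\tag{9}$$

Here $\nu_a$ is a probability measure on $(-\pi,\pi]$, supported at zeros $e^{i\theta}$ of $P$. When $\Lambda$ is the whole system, $\sum_am_a=N-2xP'/P$, so $\sum_a\nu_a$ counts the $N$ zeros. The physical point is $\theta=0$.

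### B. Locality

*If $\Lambda$ contains all links within distance $k<2L$ of $a$, the Fourier coefficients of $\nu_a$ up to order $k$ are independent of $\Lambda$ and $L$.*

The argument is the usual linked-cluster one [11]. Consider a monomial in the Taylor series of $\ln P$ that has degree at most $k$ and contains $x_a$. Let $A$ be the set of links appearing in it. Its coefficient is unchanged by setting $x_b=0$ on $\Lambda\setminus A$, which fixes $t_b=1$ there.

The connected component of $A$ containing $a$ is then surrounded by fixed links, and $P$ factorizes. The coefficient therefore vanishes unless $A$ is connected, in which case it depends only on the tetrahedra touching $A$. Connected sets of fewer than $2L$ links through $a$ are the same on the torus as on the infinite lattice. Equation (9) completes the argument.

### C. Bound from the two-point function

The kernel in Eq. (9) equals $\coth(\eta+i\theta/2)$. Taking one and three derivatives at $\eta=0$ gives

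$$\sum_{b\in\Lambda}C_{ab}=\int\frac{d\nu_a}{\sin^2\frac\theta2},\qquad \sum_{b,c,e\in\Lambda}U_{abce}=\int\left[\frac4{\sin^2\frac\theta2}-\frac6{\sin^4\frac\theta2}\right]d\nu_a,$$

where $U$ is the fourth cumulant of $t$. Let $S$ be the matrix on $\Lambda$ with elements $S_{ab}=\sqrt{C_{ab}}$. It is shown in Appendix A that

$$-U_{1234}\le3\,(S_{12}S_{23}S_{34}S_{41}+S_{12}S_{24}S_{43}S_{31}+S_{13}S_{32}S_{24}S_{41}),\tag{10}$$

and hence $-\sum U_{abce}\le9(S^4)_{aa}$.

Define $R_\Lambda=\max_{b\in\Lambda}\sum_{c\in\Lambda}C_{bc}^{2/3}\ge1$. By the Cauchy–Schwarz inequality,

$$(S^4)_{aa}\le\sum_c\Big[\sum_b(S_{ab}S_{bc})^{2/3}\Big]\Big[\sum_b(S_{ab}S_{bc})^{4/3}\Big]\le R_\Lambda^3,$$

since the first bracket is at most $R_\Lambda$ and the second sums over $c$ to at most $R_\Lambda^2$. Also $\sum_bC_{ab}\le R_\Lambda^{3/2}\le R_\Lambda^3$. Combining these,

$$\int\frac{d\nu_a}{\sin^4\frac\theta2}\le\frac{13}6R_\Lambda^3.\tag{11}$$

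Short-ranged correlations thus limit the weight of zeros near $\theta=0$.

## IV. Twisted torus

The central result is the following.

**(I)** *In either representation, with $h=0$ and the weights of Eq. (2), every odd $n$ with $3\le n<L$ satisfies*

$$\max_a\sum_{b:\,d(a,b)\le4n}C_{ab}^{2/3}\ \ge\ (n/9)^{1/3}.\tag{12}$$

In particular, $C_{ab}$ cannot be bounded by $B\,d^{-\gamma}$ with $\gamma>4$. Since $n$ is independent of $L$, the same holds in any thermodynamic limit.

To derive this, consider an auxiliary torus of odd size $n$. Let $\Sigma$ be the set of $n^2$ links $(\mathbf r,1)$ with $r_1=0$, which form a cross-section. Insert the factor $\prod_{a\in\Sigma}t_a$ into Eq. (8), and take $\Lambda$ to be the whole torus. The twisted polynomial has three properties.

1. The insertion replaces $x_a$ by $-x_a$ on $\Sigma$. It therefore preserves the Lee–Yang property, and Eq. (9) defines measures $\nu_a^{\rm tw}$.
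2. The insertion is odd under $t\to-t$, because $n^2$ is odd. The twisted polynomial therefore vanishes at $x=1$. As $\sum_a\nu_a^{\rm tw}$ counts zeros, some link $a$ has $\nu_a^{\rm tw}(\{0\})\ge1/4n^3$.
3. By the parity constraint, the links with $t=-1$ form closed loops. Within a set of fewer than $2n$ links these cannot wind, so they cross $\Sigma$ an even number of times. The insertion therefore leaves the Fourier coefficients of order below $2n$ unchanged.

Now take a link $a$ of the same type $\mu$ on the physical torus, and let $\Lambda$ be the ball of radius $2n-2$ around it. By locality, $\nu_a$ and $\nu_a^{\rm tw}$ have the same Fourier coefficients up to order $2n-2$. The Fejér kernel

$$K_n(\theta)=\left[\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\right]^2\tag{13}$$

is a trigonometric polynomial of degree $n-1$ with $K_n(0)=1$. Hence

$$\frac1{n^4}\int\frac{d\nu_a}{\sin^4\frac\theta2}\ \ge\int K_n^2\,d\nu_a=\int K_n^2\,d\nu_a^{\rm tw}\ \ge\ \frac1{4n^3}.$$

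Equation (11) gives $R_\Lambda^3\ge3n/26>n/9$, which proves Eq. (12).

The usual Lieb–Schultz–Mattis argument allows short-ranged correlations if translation symmetry is broken or there is topological order. Here the Lee–Yang property removes both alternatives.

## V. Phase transitions

### A. Exchange perturbations

**(II)** *For the weights of Eq. (2), monopoles are not confined if the triangle inequalities (5) hold. If one of them fails, monopoles are not deconfined, and the correlations $\langle s_as_a^0\,s_bs_b^0\rangle$ obey Eq. (12).*

The first and last assertions are (I) in the two representations. It remains to exclude deconfinement when $q>0$.

Each link has a tail half and a head half, as determined by the arrow $s^0$. Defects of equal sign on $a$ and $b$ have the same value of $t$ on both tails and the opposite value on both heads. For given $\omega$, the number of compatible assignments of $t$ is at most the number without defects.

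Let $E_r(a,b)$ be the event that, after $a$ and $b$ are cut at their midpoints, no tail of these links is connected to a head by a path within distance $r$ of $a$. Take $r>d(a,b)$. If the two compensating defects lie farther than $r$ from $a$, the four-defect weight is at most $Z\,\mathrm{Prob}(E_r)$.

Suppose that monopoles are deconfined. Take a limit of the cluster measure along a sequence $L\to\infty$, and then let $r\to\infty$. The event $E(a,b)=\bigcap_rE_r(a,b)$ then has probability at least $c$ for every $b$ with $d(a,b)>r_0$.

The limiting measure is translation invariant. Fusing a paired site reduces the number of clusters by at most one, so each site is fused with conditional probability at least $q/(q+2w_k+2w_l)$, whatever the states of the others.

The Burton–Keane argument [16] therefore applies: almost surely, cutting finitely many links leaves at most two infinite components. Otherwise, fusing all sites of a large box would give, with positive probability, a box that joins three otherwise disconnected infinite components. The number of such boxes in a region would grow as its volume, whereas it is bounded by a multiple of its surface.

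Every pair of links at a paired site, and every fused site, has as many arrows of $s^0$ entering as leaving. A finite component must therefore contain as many cut tails as cut heads. On $E(a,b)$, all components containing these tails and heads are consequently infinite. Since there are at most two, the two tails lie in one and the two heads in the other.

It follows that, when only $a$ is cut, its halves are joined by a path, and every such path passes through $b$. A shortest path is finite, so for given $a$ the event $E(a,b)$ occurs for only finitely many $b$. Its probability tends to zero as $d(a,b)\to\infty$, which contradicts the lower bound $c$. This proves (II).

For the weights of Eq. (3), the triangle inequalities reduce to $2\sinh(4D/3T)\le1$. Monopoles can therefore be deconfined only for $T\ge T_*$ and confined only for $T<T_*$, where

$$\boxed{\,T_*=\frac{4D}{3\ln\frac{1+\sqrt5}{2}}\simeq2.771\,D.\,}\tag{14}$$

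*Any direct transition from the Coulomb phase to a Higgs phase in this model occurs exactly at $T_*$.* For general weights, such a transition must lie on one of the surfaces $w_j=w_k+w_l$. These are also the phase boundaries of the two-dimensional six-vertex model.

Statement (II) further shows that monopole and spin correlations are never both short-ranged. The bond-ordered paramagnet proposed in Ref. [2] thus cannot occur without interactions beyond nearest neighbors.

### B. Symmetry at the transition

**(III)** *When $w_j=w_k+w_l$, and in particular at $T_*$, every set of links $A$ satisfies*

$$G_A=\Big\langle\prod_{a\in A}s_as_a^0\Big\rangle.\tag{15}$$

With $q=0$ no sites are fused, and all clusters are loops. A defect reverses $t$ along a loop, so a loop admits two assignments if it carries an even number of defects and none otherwise. Both sides of Eq. (15) are therefore the probability that every loop contains an even number of links of $A$.

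The loops are oriented by $s^0$, and their weight 2 is a trace over a two-state index, as in loop models with SU(2) symmetry [17]. The order parameter inserts $\sigma^z$ into this trace, and the two kinds of defect insert $\sigma^\pm$. Spiral order and monopole creation thus form a vector under an exact SU(2). This differs from the emergent SU(2) of Ref. [2], which relates spiral order to bond order and requires further tuning.

If $G_{ab}$ tends to a nonzero limit at $T_*$, the spiral order is already long-ranged there, as at a spin flop. Otherwise the two correlation functions decay in exactly the same way, subject to Eq. (12).

### C. Applied fields

Now let the fields and weights be arbitrary and periodic, subject to Eq. (5), with $L$ a multiple of the period. Denote the couplings, including the temperature, by $\lambda$. In a confined phase, let $G^\infty$ be any limit of $G$ as $L\to\infty$ at fixed $\lambda$, and define

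$$X(\lambda)=\max_a\sum_b\,(G^\infty_{ab})^{2/3}.\tag{16}$$

**(IV)** *The set of $\lambda$ for which monopoles are confined is open among these couplings, and $X(\lambda)\to\infty$ as $\lambda$ approaches its boundary from inside.*

At an ordinary first-order transition, the confined phase survives up to the transition with finite $B$ and $\xi$, and $X$ stays bounded. Statement (IV) excludes this.

Use the monopole representation with $\Lambda$ the whole torus. By locality, the normalized distribution of zeros converges to a measure $\nu$, with which it shares all Fourier coefficients of order below $2L$. Define

$$I(\lambda)=\int\frac{d\nu}{\sin^4(\theta/2)}.$$

The Fourier coefficients of $\nu$ are continuous in $\lambda$, so $I$ is lower semicontinuous. Applying Eq. (11) to increasing balls, and using Fatou's lemma for weakly convergent measures, gives $I\le\frac{13}6X^3$. Confinement therefore implies $I<\infty$.

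It will be shown in three steps that $I(\lambda)<\infty$ implies confinement throughout a neighborhood of $\lambda$. Let $\delta_L$ be the smallest $|\theta|$ of any zero on the torus of size $L$. Let $\mathcal K=K_n^{10}$ with $n=\lfloor L/5\rfloor$. This kernel has degree below $2L$ and obeys $\mathcal K(\theta)\le(\pi/n|\theta|)^{20}$.

*Step 1: a gap on one torus.* If there is a zero $\theta_0$ with $|\theta_0|\le L^{-4/5}$, then

$$\frac1{4L^3}\le\int\mathcal K(\theta-\theta_0)\,d\nu\le\nu\big(|\theta|\le2L^{-4/5}\big)+O(L^{-4})\le I\,L^{-16/5}+O(L^{-4}).$$

This is impossible for large $L$, so $\delta_L>L^{-4/5}$.

*Step 2: a gap on all larger tori.* Let $L\le L'\le2L$. Suppose that a zero $\theta_0$ for size $L'$ is farther than $L^{-5/6}$ from every zero for size $L$. The averages of $\mathcal K(\theta-\theta_0)$ over the two sets of zeros are equal, which requires $1/32L^3\le O(L^{-10/3})$. This fails once $L$ exceeds a numerical constant. Repeated doubling then gives

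$$\delta_{L'}\ge\delta_L-3L^{-5/6}\qquad\text{for all }L'\ge L.$$

By Step 1, the right-hand side is positive for some large $L$. Zeros on this one torus vary continuously with the couplings. There is therefore a $\delta>0$ such that $\delta_{L'}\ge\delta$ for all $L'\ge L$, throughout a neighborhood of $\lambda$.

*Step 3: exponential decay.* This follows the approach of Ref. [11]. The connected correlation $\Gamma(\eta)=-2x_b\,\partial m_a/\partial x_b$ is even in $\eta$, is analytic for $|\eta|<\delta/2$, and equals $G_{ab}$ at $\eta=0$. Since $\operatorname{Re}m_a>0$, the Schwarz–Pick lemma in the variable $x_b$ gives

$$|\Gamma|\le\frac{4|x|}{(1-|x|)^2}=\frac1{\sinh^2(\operatorname{Re}\eta)}.$$

Only connected sets of links contribute to $\ln P$, so $\Gamma$ vanishes at $x=0$ to order at least $d=d(a,b)$. The maximum principle on the circle of radius $\sqrt{|x|}$ then yields

$$|\Gamma(\eta)|\le\frac{e^{-d|\operatorname{Re}\eta|}}{\sinh^2(\frac12\operatorname{Re}\eta)}.$$

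The function $\ln|\Gamma|$ is subharmonic, and the logarithm of this bound is integrable on the circle $|\eta|=\delta/4$. Averaging over that circle gives $G_{ab}\le B(\delta)\,e^{-\delta d/2\pi}$. The finitely many smaller tori are absorbed into $B$.

The confined set is thus exactly $\{I<\infty\}$, and it is open. On its boundary $I=\infty$. Lower semicontinuity forces $I$, and hence $X$, to diverge as the boundary is approached. This proves (IV).

Such a boundary exists for the helical field, and for its analogue $h_a=h\,s_a^0$ built on any periodic ice state $s^0$, polarized or not. Take equal weights $w_j$. By (II), monopoles are not confined at $h=0$.

At low temperature the usual string argument [5] applies. A state with two defects contains a path of reversed half-links, directed along $s^0$, that joins them. Restoring a path through $n$ tetrahedra removes the defects and multiplies the weight by $e^{2hn/T}$. There are at most $2\cdot2^n$ such paths, so

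$$G_{ab}\le2\sum_{n\ge d(a,b)}(2e^{-2h/T})^n,$$

and monopoles are confined for $T<2h/\ln2$.

## VI. Conclusions

This work has replaced several symmetry-based expectations for Higgs transitions of spin ice by exact statements. The transition into the spiral, if direct, is fixed at the temperature in Eq. (14), where monopoles and spiral order are related by an exact symmetry. The bond-ordered paramagnet is impossible with nearest-neighbor interactions. A transition driven by a periodic field, whatever the polarization, cannot be of ordinary first order. For $T\ge2T_*$, including unperturbed spin ice, Appendix B shows that the monopole correlation function is not summable.

It must be stressed that the existence of the Coulomb phase is not proved, nor is long-range spiral order for all $T<T_*$. An intermediate phase with slowly decaying monopole correlations is therefore not excluded. In that case $T_*$ would still separate the possible ranges of the Coulomb and Higgs phases.

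For the helical field, the evidence that the transition temperature is finite and that the exponents are those of the XY model remains numerical [3]. Statement (IV) also does not forbid a latent heat that accompanies divergent correlations, as happens in the KDP model.

The method needs only the Lee–Yang property, nonnegative moments and locality, together with the parity constraint and translation symmetry for (I). It does not in general extend to further-neighbor interactions, which is where the noncompact $CP^1$ point of Ref. [2] must be sought.

## Appendix A: Four-point inequality

For four distinct links, Section II C shows that the real polynomial

$$F(y)=\Big\langle\prod_{a=1}^4(1-iy_at_a)\Big\rangle=1-\sum_{a<b}C_{ab}\,y_ay_b+C_{1234}\,y_1y_2y_3y_4$$

is nonzero when all $\operatorname{Im}y_a>0$. Fix real $y_3$ and $y_4$, and write $F=c_0+c_1y_1+c_2y_2+c_3y_1y_2$. By Hurwitz's theorem, this is either identically zero or nonzero for $y_1,y_2$ in the upper half-plane.

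Solving $F=0$ for $y_2$ gives $\operatorname{Im}y_2=(c_0c_3-c_1c_2)\operatorname{Im}y_1/|c_2+c_3y_1|^2$. Hence $c_1c_2\ge c_0c_3$, the Rayleigh inequality for stable polynomials [18].

Put $Y_1=C_{12}C_{34}$, $Y_2=C_{13}C_{24}$, $Y_3=C_{14}C_{23}$ and $Y=C_{1234}$. The inequality becomes

$$C_{12}+C_{34}Y\,y_3^2y_4^2+C_{13}C_{23}\,y_3^2+C_{14}C_{24}\,y_4^2\ \ge\ (Y_1+Y-Y_2-Y_3)\,y_3y_4.$$

Divide by $y_3y_4>0$, and take the infimum over $y_3y_4$ and $y_3/y_4$ separately. All moments are nonnegative, so the left-hand side becomes $2\sqrt{Y_1Y}+2\sqrt{Y_2Y_3}$. Rearranging gives

$$\big|\sqrt{Y_1}-\sqrt Y\big|\le\sqrt{Y_2}+\sqrt{Y_3},$$

and hence $Y_1-Y\le2\sqrt{Y_1}\,(\sqrt{Y_2}+\sqrt{Y_3})$.

Label the links so that $Y_1$ is the largest of $Y_1,Y_2,Y_3$. Then

$$-U_{1234}=Y_1+Y_2+Y_3-Y\le3\big(\sqrt{Y_1Y_2}+\sqrt{Y_1Y_3}\big),$$

which implies Eq. (10). If two links coincide, say 1 and 2, then $-U_{1134}=2C_{13}C_{14}=2\sqrt{Y_2Y_3}$, and Eq. (10) again holds.

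## Appendix B: Sharper bound at high temperature

Suppose that $h=0$ and that the squared weights also obey the triangle inequalities, so that $w_j^2=p'_k+p'_l$ with all $p'_j\ge0$. For Eq. (3), this means $T\ge2T_*$. An inequality of Simon's type [19] then holds:

$$G_{ab}\le\sum_{c:\,d(a,c)=r}G_{ac}\,G_{cb},\qquad d(a,b)>r\ge1.\tag{B1}$$

Related inequalities for dimer and quantum XY models are given in Ref. [20]. The derivation below uses the winding construction of Ref. [21].

Superpose a state with defects on $a$ and $b$ and a state with none. At each tetrahedron they differ on zero, two or four half-links. Where they differ on four, write their joint weight $w_j^2$ as $p'_k+p'_l$ and choose the corresponding pairing, $\pi_k$ or $\pi_l$. The half-links on which the states differ then form closed loops and one path from $a$ to $b$.

Let $c$ be the first link of this path at distance $r$ from $a$. Exchange the two states along the path from the midpoint of $c$ to that of $b$. This preserves the ice rule, the pairings and the joint weight. It produces one state with defects on $a,c$ and another with defects on $c,b$. The map is invertible for given $c$, which proves Eq. (B1).

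The decomposition $w_j=p_k+p_l$ expresses $G_{ab}$ as the probability that $a$ and $b$ lie on the same loop, so $G_{ab}\le1$. Take any thermodynamic limit $G^\infty$. If $\max_a\sum_{c:\,d(a,c)=r}G^\infty_{ac}$ were less than 1 for some $r$, iterating Eq. (B1) would give exponential decay, contradicting (I). Therefore

$$\max_a\sum_{c:\,d(a,c)=r}G^\infty_{ac}\ge1\qquad\text{for every }r\ge1.$$

The monopole correlation function cannot decay faster than $r^{-2}$, and the susceptibility $\max_a\sum_cG^\infty_{ac}$ is infinite.
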